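# Localized vacuum initial data by a semilinear iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Tao constructed solutions of the vacuum constraint equations that are trivial outside a cone and have optimal decay, and showed that the small cone-supported solutions form a manifold. We give a simpler proof. When the cofactor matrix of the metric is the unknown, the constraints are semilinear. Existence, smoothness and optimal decay then follow from one Picard iteration in a weighted supremum norm, without Sobolev spaces or singular integrals. The manifold statement follows from a short $L^2$ estimate. Their theorem on degenerate sectors follows from the same iteration after a change of one coordinate.

## 1. Introduction

Let $d\ge3$, let $e$ be the Euclidean metric on $\mathbb R^d$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$. The vacuum constraint equations are
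$$R_g+(\operatorname{tr}_gk)^2-|k|_g^2=0,\qquad \operatorname{div}_g\big(k-(\operatorname{tr}_gk)g\big)=0. \tag{1}$$
Up to a positive constant, the ADM energy is
$$\mathcal E=\lim_{r\to\infty}\int_{|x|=r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r}\,dS .$$

For integers $s\ge0$, the space $H_b^{s,\delta}$ has squared norm $\sum_{|\beta|\le s}\|\langle x\rangle^{\delta+|\beta|}\partial^\beta u\|_{L^2}^2$. For other real $s$ it is defined by duality and complex interpolation. We write $H_b^{s,\delta}(\Omega)$ for the subspace of elements supported in $\Omega$.

The main result is Theorem 1 of Mao and Tao [MT].

**Theorem A.** *Let $\Omega=\{x:\angle(x,\omega)\le\theta\}$, where $\omega\in\mathbb S^{d-1}$ and $0<\theta<\pi/2$.*

*(a) There is a smooth solution of (1) on $\mathbb R^d$ with $\operatorname{supp}(g-e,k)\subset\Omega$ and $\mathcal E>0$ such that, for every multi-index $\beta$,*
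$$\partial^\beta(g-e)=O(\langle x\rangle^{2-d-|\beta|}),\qquad \partial^\beta k=O(\langle x\rangle^{1-d-|\beta|}).$$

*(b) Let $s>d/2$ and $-d/2<\delta<d/2-2$ be real, and put $X=H_b^{s,\delta}(\Omega)\times H_b^{s-1,\delta+1}(\Omega)$. Near $0$, the pairs $(g-e,k)\in X$ for which (1) holds form a smooth submanifold of $X$. It contains solutions as in (a) arbitrarily close to $0$.*

The method also proves Theorem 3 of [MT].

**Theorem B.** *Let $\frac3{d+1}<\alpha<1$ and $\Sigma=\{(x',x_d):x_d\ge0,\ |x'|\le x_d^\alpha\}$. Put $[\beta]=\alpha|\beta'|+\beta_d$. There is a smooth solution of (1) with $\operatorname{supp}(g-e,k)\subset\Sigma$ and $\mathcal E>0$ such that, for every $\beta$,*
$$\partial^\beta(g-e)=O(\langle x\rangle^{1-\alpha(d-1)-[\beta]}),\qquad \partial^\beta k=O(\langle x\rangle^{1-\alpha d-[\beta]}).$$
*In particular, $(g-e,k)\in H^{s,\delta}_\alpha\times H_\alpha^{s-1,\delta+\alpha}$ for all integers $s\ge1$ and all $\delta<\frac{\alpha(d-1)-3}2$. Here $H_\alpha^{s,\delta}$ has squared norm $\sum_{|\beta|\le s}\|\langle x\rangle^{\delta+[\beta]}\partial^\beta u\|^2_{L^2}$.*

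These statements are slightly stronger than those in [MT], which give the decay for $|\beta|\le s-d-2$ and assert nontriviality rather than $\mathcal E>0$. The gluing variant [MT, Theorem 2] is not treated here.

### Previous work

Carlotto and Schoen [CS] discovered localization in cones, with a small loss of decay. Carlotto [C, Open Problem 3.18] asked for the rate $|x|^{2-d}$. Aretakis, Czimek and Rodnianski [ACR] answered this by characteristic gluing. Le Floch and LeFloch [LFL] later developed a variational theory of optimal localization.

The simplest previous proof known to me is that of [MT]. It is based on an explicit right inverse of the linearized constraints, following Oh and Tataru [OT]. This approach was developed further in [MOT, IMOT, SW].

In the variables of [MT, MOT, SW], the nonlinearity contains $h\,\partial^2h$ and $h\,\partial\pi$. The right inverse must therefore recover two full derivatives of $h$, which it does not do in supremum norms. So [MT] first proves weighted Sobolev estimates, by a dyadic analysis of the diagonal, incoming and outgoing parts of the kernel. It then finds a fixed point, and runs one bootstrap for smoothness and another for the decay rate.

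### What is new

1. **A semilinear formulation.** Using the cofactor matrix removes all top-order terms from the nonlinearity. Only locally integrable kernels are then needed, and the iteration runs directly at the optimal decay rate. The proof of Theorem A(a), in §§2–4, uses only calculus.
2. **No decomposition of the kernel.** Sobolev spaces enter only because they occur in the statement of A(b). The operator bound needed there follows from the same convolution lemma and Plancherel's theorem (§5).
3. **Sectors reduce to cones.** The substitution $y_d=x_d^\alpha$ (§6) replaces the curved fundamental solutions, pseudodifferential estimates, Reshetnyak formula and anisotropic Sobolev calculus of [MT, §5].

Several ingredients are borrowed. The cofactor matrix is, up to sign, the energy part of the Landau–Lifshitz superpotential [LL, §96]. I have not seen it used for localization. The kernel $K^i$ below is from [OT]. Formula (3), the seed in §4, and the idea of inverting the divergence twice are from [MT], which also obtains the manifold from a bounded right inverse. Section 5 uses Schur's test and Stein's device of commuting a weight through a singular integral [St].

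All of these ingredients are verified below. Apart from textbook analysis, we quote only the basic properties of $H_b^{s,\delta}$ listed in §5.

## 2. The constraints are semilinear

Repeated indices are summed. Put
$$h^{ij}=e^{ij}-(\det g)\,g^{ij},\qquad \pi^{ij}=k^{ij}-(\operatorname{tr}_gk)\,g^{ij}.$$
Near $g=e$ this is an analytic change of variables, linear in $k$. Its inverse is
$$g=\det(e-h)^{\frac1{d-1}}(e-h)^{-1},\qquad k^{ij}=\pi^{ij}-\tfrac1{d-1}(\operatorname{tr}_g\pi)g^{ij}.$$
Write
$$u=(h,\pi),\qquad Du=(\partial h,\pi),\qquad Pu=(\partial_i\partial_jh^{ij},\ \partial_i\pi^{ij}).$$

**Lemma 1.** *There is an $\mathbb R^{1+d}$-valued symmetric bilinear form $Q_h$, depending analytically on the matrix $h$ near $0$, such that (1) is equivalent to*
$$Pu=N(u),\qquad N(u):=Q_h(Du,Du).$$

*Proof.* Write $\equiv$ for equality modulo quadratic forms in $\partial g$ with coefficients analytic in $g$. The coordinate formula for scalar curvature gives
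$$R_g\equiv(g^{ia}g^{jb}-g^{ij}g^{ab})\,\partial_i\partial_jg_{ab}.$$
Differentiating the determinant and the inverse matrix gives
$$\partial_jh^{ij}=(\det g)(g^{ia}g^{jb}-g^{ij}g^{ab})\,\partial_jg_{ab}.$$
Hence $\partial_i\partial_jh^{ij}\equiv(\det g)R_g$.

Also $|k|_g^2-(\operatorname{tr}_gk)^2=|\pi|_g^2-\frac1{d-1}(\operatorname{tr}_g\pi)^2$. Both $\partial g$ and the Christoffel symbols $\Gamma$ are linear in $\partial h$, with coefficients analytic in $h$. After we multiply its first equation by $\det g$, system (1) therefore reads
$$\begin{aligned}\partial_i\partial_jh^{ij}&=(\det g)\Big(|\pi|_g^2-\tfrac1{d-1}(\operatorname{tr}_g\pi)^2\Big)+(\text{a quadratic form in }\partial h),\\ \partial_i\pi^{ij}&=-\Gamma^i_{il}\pi^{lj}-\Gamma^j_{il}\pi^{il}.\end{aligned} \tag{2}$$
This has the required form. ∎

## 3. The linear equation

### A right inverse

Rotate so that $\omega$ is the $x_d$-direction, and put $\Omega_1=\Omega\cap\{x_d\ge1\}$. Then $\Omega+\Omega=\Omega$, $\Omega+\Omega_1=\Omega_1$, and $|x|\lesssim x_d$ on $\Omega$. The sets $\Omega\cap(x-\Omega)$ are compact, so distributions supported in $\Omega$ can always be convolved.

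Choose $\chi\in C^\infty(\mathbb S^{d-1})$ supported in $\Omega$, with integral $1$, and set
$$K^i=\chi\Big(\frac x{|x|}\Big)\frac{x^i}{|x|^d},\qquad K^{ij}=\chi\Big(\frac x{|x|}\Big)\frac{x^ix^j}{|x|^d}.$$
By Euler's identity for homogeneous functions, $\partial_jK^{ij}=K^i$, and $\partial_iK^i=0$ away from $0$. The flux of $K^i$ through each sphere about $0$ is $1$, so $\partial_iK^i$ is the Dirac mass. Thus $E^{ij}f=K^{ij}*f$ is symmetric in $i,j$ and satisfies $\partial_i\partial_jE^{ij}f=f$.

Any operator $E$ with these two properties gives a right inverse of $P$. For $f=(f^0,f^1,\dots,f^d)$, put
$$Sf=\Big(E^{ij}f^0,\ \ \partial_l\big(E^{il}f^j+E^{jl}f^i-E^{ij}f^l\big)\Big). \tag{3}$$
Both entries are symmetric. When $\partial_i$ is applied to the second entry, the last two terms cancel. Hence $PSf=f$. Note that every component of $DSf$ is a linear combination of first derivatives of the functions $E^{ij}f^l$, $0\le l\le d$.

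### Estimates

Let $Z$ denote any of the vector fields $\partial_j$ and $x^i\partial_j$, and let $Z^n$ denote any product of $n$ of them. Summing over all such products, we have
$$\sum_{l\le n}|Z^lf|\approx\sum_{|\beta|\le n}\langle x\rangle^{|\beta|}|\partial^\beta f|. \tag{4}$$
Let $\mathcal S_a$ be the space of smooth, possibly vector-valued functions supported in $\Omega_1$ for which all the norms
$$\|f\|_{a,n}=\max_{Z^l,\ l\le n}\ \sup_x\,\langle x\rangle^a|Z^lf|$$
are finite. Call a linear map $U:\mathcal S_a\to\mathcal S_b$ *good* if
$$\|Uf\|_{b,n}\le C\|f\|_{a,n}+C_n\|f\|_{a,n-1}\qquad(n\ge0),$$
where $C$ is independent of $n$ and the last term is absent for $n=0$. Sums and compositions of good maps are good.

For $m\in\{1,2\}$, let $\mathcal K_m$ be the set of functions that are smooth away from $0$ and homogeneous of degree $m-d$. First derivatives map $\mathcal K_2$ to $\mathcal K_1$. Put $I_mf=|x|^{m-d}*|f|$.

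**Lemma 2.** *Let $K\in\mathcal K_m$.*

*(i) If $b>m$ and $b\ne d$, then $I_m\langle\cdot\rangle^{-b}\lesssim\langle x\rangle^{m-\min(b,d)}$.*

*(ii) For each $Z$ there is $K'\in\mathcal K_m$, supported in $\operatorname{supp}K$, with*
$$Z(K*f)=K*Zf+K'*f.$$
*This holds if $f$ has compact support, or if $K$ and $f$ are both supported in $\Omega$.*

*(iii) If $\operatorname{supp}K\subset\Omega$ and $b>d$, then $f\mapsto K*f$ is a good map $\mathcal S_b\to\mathcal S_{d-m}$.*

*Proof.* (i) In $\int|x-y|^{m-d}\langle y\rangle^{-b}dy$, the regions $|y-x|\le\langle x\rangle/2$ and $|y|\ge2\langle x\rangle$ each contribute $O(\langle x\rangle^{m-b})$. The rest contributes at most
$$C\langle x\rangle^{m-d}\int_{|y|\le2\langle x\rangle}\langle y\rangle^{-b}dy\lesssim\langle x\rangle^{m-\min(b,d)}.$$

(ii) For $Z=\partial_j$, take $K'=0$. For $Z=x^i\partial_j$, write $x^i=y^i+(x-y)^i$ in the convolution. This gives
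$$x^i(K*\partial_jf)=K*(x^i\partial_jf)+(x^iK)*\partial_jf,$$
so $K'=\partial_j(x^iK)$ works.

(iii) By (ii), $Z^n(K*f)$ equals $K*Z^nf$ plus terms $\widetilde K*Z^lf$ with $l<n$ and $\widetilde K\in\mathcal K_m$. Apply (i) to each term. The constant for the first term depends only on $K$ and $b$. ∎

## 4. The iteration and the proof of Theorem A(a)

**Lemma 3.** *Let $U:\mathcal S_{2a}\to\mathcal S_0$ and $V:\mathcal S_{2a}\to\mathcal S_a$ be good, and let $q\in\mathcal S_a$. For all small $\varepsilon>0$, the equation*
$$f=F(f):=Q_{Uf}(\varepsilon q+Vf,\ \varepsilon q+Vf)$$
*has a solution $f\in\mathcal S_{2a}$ with $\|f\|_{2a,n}\le C_n\varepsilon^2$ for every $n$.*

*Proof.* Abbreviate $\|f\|_n=\|f\|_{2a,n}$. If $\|f\|_0\le\varepsilon$, then $|Uf|\lesssim\varepsilon$ and $|\varepsilon q+Vf|\lesssim\varepsilon\langle x\rangle^{-a}$. So for $f,\tilde f$ in this ball,
$$\|F(f)\|_0\le C\varepsilon^2,\qquad\|F(f)-F(\tilde f)\|_0\le C\varepsilon\|f-\tilde f\|_0. \tag{5}$$
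For small $\varepsilon$, the iterates $f_0=0$, $f_{l+1}=F(f_l)$ therefore lie in $\mathcal S_{2a}$, satisfy $\|f_l\|_0\le C\varepsilon^2$, and converge in the norm $\|\cdot\|_0$.

Let $n\ge1$, and suppose that $\sup_l\|f_l\|_{n-1}=O(\varepsilon^2)$. Put $h=Uf_l$ and $w=\varepsilon q+Vf_l$. The chain rule gives
$$Z^nf_{l+1}=2Q_h(w,Z^nw)+(\partial_hQ_h\cdot Z^nh)(w,w)+\cdots.$$
In the omitted terms, fewer than $n$ fields fall on each copy of $h$ and $w$. Each such term contains two copies of $w$, so it is $O(\varepsilon^2\langle x\rangle^{-2a})$. Each displayed term contains an undifferentiated $w$, which is $O(\varepsilon\langle x\rangle^{-a})$. Since $U$ and $V$ are good,
$$\|f_{l+1}\|_n\le C\varepsilon\|f_l\|_n+C_n\varepsilon^2,$$
with $C$ independent of $n$. The single condition $C\varepsilon\le\frac12$ thus gives $\sup_l\|f_l\|_n\le2C_n\varepsilon^2$ for all $n$, by induction.

By Arzelà–Ascoli, the limit $f$ is smooth and obeys the same bounds. By (5), $f=F(f)$. ∎

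**Proof of Theorem A(a).** Take a nonzero $\varphi\in C_c^\infty$ supported in the interior of $\Omega_1$. Define $\pi_0$ by
$$\pi_0^{11}=\partial_2^2\varphi,\qquad\pi_0^{22}=\partial_1^2\varphi,\qquad\pi_0^{12}=\pi_0^{21}=-\partial_1\partial_2\varphi,$$
with all other entries zero. Then $v=(0,\pi_0)$ satisfies $Pv=0$.

Take $a=d-1$ and $q=Dv$. Let $Uf=Ef^0$ and $Vf=DSf$. These are convolutions with kernels in $\mathcal K_2$ and $\mathcal K_1$ respectively. Since $2a>d$, Lemma 2(iii) shows that
$$U:\mathcal S_{2a}\to\mathcal S_{d-2}\subset\mathcal S_0,\qquad V:\mathcal S_{2a}\to\mathcal S_{a}$$
are good. Let $f$ be given by Lemma 3, and put $u=\varepsilon v+Sf$. Then
$$Pu=f=N(u),\qquad h\in\mathcal S_{d-2},\qquad\pi\in\mathcal S_{d-1}.$$
As $h$ is uniformly small, $g$ is a Riemannian metric, and $(g,k)$ solves (1). The chain rule gives $g-e\in\mathcal S_{d-2}$ and $k\in\mathcal S_{d-1}$, with every norm $O(\varepsilon)$. By (4), this is the asserted support, smoothness and decay.

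It remains to compute the energy, by a second-order expansion in the spirit of [BD]. The proof of Lemma 1 shows that
$$\partial_jh^{ij}=\partial_jg_{ij}-\partial_ig_{jj}+O(|h||\partial h|).$$
The flux of the error through $|x|=r$ tends to zero, so $\mathcal E=\int f^0\,dx$.

Put $\psi=\operatorname{tr}\pi_0=(\partial_1^2+\partial_2^2)\varphi$. Integration by parts gives $\int\psi^2=\int|\pi_0|^2>0$. We have $h=O(\varepsilon^2)$ in $\mathcal S_{d-2}$ and $\pi-\varepsilon\pi_0=O(\varepsilon^2)$ in $\mathcal S_{d-1}$. Hence (2) gives
$$\mathcal E=\varepsilon^2\,\frac{d-2}{d-1}\int\psi^2\,dx+O(\varepsilon^3)>0 \tag{6}$$
for small $\varepsilon$. ∎

The solution is also not a slice of a flat spacetime. Indeed, it violates the flat Codazzi equation:
$$\nabla_1k_{33}-\nabla_3k_{13}=-\frac{\varepsilon}{d-1}\,\partial_1\psi+O(\varepsilon^2)\not\equiv0.$$

## 5. The manifold of solutions

We use the following standard facts about the spaces in the statement. See [Ma, Lemmas 2.1 and 2.4], where $H_b^{s,\delta}$ is written $H^s_{-\delta-d/2}$.

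- The $H_b^{s,\delta}$ form a complex interpolation scale of Hilbert spaces in which $C_c^\infty$ is dense. The dual of $H_b^{s,\delta}$ is $H_b^{-s,-\delta}$. Derivatives map $H_b^{s,\delta}$ boundedly to $H_b^{s-1,\delta+1}$.
- Multiplication $H_b^{s_1,\delta_1}\times H_b^{s_2,\delta_2}\to H_b^{s,\delta}$ is bounded if
$$s\le\min(s_1,s_2),\quad s_1+s_2\ge0,\quad s<s_1+s_2-\tfrac d2,\quad\delta\le\delta_1+\delta_2+\tfrac d2 .$$

The second fact is the ordinary Sobolev product rule, applied on rescaled annuli. It is what gives (1) a meaning on $X$.

**Lemma 4.** *Let $K\in\mathcal K_2$, $s\ge0$ and $-\frac d2<\delta<\frac d2-2$. Then convolution with $K$ extends to a bounded map $H_b^{s-2,\delta+2}\to H_b^{s,\delta}$.*

*Proof.* Let $f\in C_c^\infty$.

*Step 1: Schur's test.* For $m\in\{1,2\}$ and $-\frac d2<\gamma<\frac d2-m$, we claim that
$$\|\langle x\rangle^\gamma I_mf\|_{L^2}\lesssim\|\langle x\rangle^{\gamma+m}f\|_{L^2}. \tag{7}$$
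Both $b=\gamma+m+\frac d2$ and $b'=\frac d2-\gamma$ lie in $(m,d)$. By Cauchy–Schwarz and Lemma 2(i),
$$\langle x\rangle^{2\gamma}(I_mf)^2\le\langle x\rangle^{2\gamma}\,I_m(\langle\cdot\rangle^{-b})\,I_m(\langle\cdot\rangle^bf^2)\lesssim\langle x\rangle^{-b'}I_m(\langle\cdot\rangle^bf^2).$$
By Fubini and Lemma 2(i) again, the integral of the right side is at most $C\int\langle x\rangle^{m-b'+b}f^2$. Since $m-b'+b=2(\gamma+m)$, this proves (7).

*Step 2: the case $s=2$.* Inequality (7), with $(m,\gamma)=(2,\delta)$ and $(1,\delta+1)$, controls $K*f$ and its first derivatives. It remains to bound $\lambda Rf$ in $L^2$, where $Rf=\partial_i\partial_j(K*f)$ and $\lambda=\langle x\rangle^{\delta+2}$.

Let $\zeta\in C_c^\infty$ equal $1$ near $0$. Both $\zeta K$ and $\Delta^2((1-\zeta)K)$ are integrable, so $\widehat K$ is continuous away from $0$. It is homogeneous of degree $-2>-d$, so it is a function bounded by $C|\xi|^{-2}$. By Plancherel's theorem, $\|R(\lambda f)\|_{L^2}\lesssim\|\lambda f\|_{L^2}$.

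Next,
$$\big(\lambda Rf-R(\lambda f)\big)(x)=\int\partial_i\partial_jK(x-y)\,\big(\lambda(x)-\lambda(y)\big)f(y)\,dy.$$
This is an absolutely convergent integral, because $\lambda(x)-\lambda(y)$ vanishes at $y=x$. The mean value theorem gives
$$|\lambda(x)-\lambda(y)|\lesssim|x-y|\big(\langle x\rangle^{\delta+1}+\langle y\rangle^{\delta+1}\big).$$
Therefore
$$|\lambda Rf-R(\lambda f)|\lesssim\langle x\rangle^{\delta+1}I_1f+I_1(\langle\cdot\rangle^{\delta+1}f).$$
By (7) with $(m,\gamma)=(1,\delta+1)$ and $(1,0)$, both terms have $L^2$ norm at most $C\|\lambda f\|_{L^2}$.

*Step 3: other values of $s$.* Lemma 2(ii) and (4) extend the result to all integers $s\ge2$. The adjoint operator is convolution with $K(-x)$, and the range of $\delta$ is invariant under $\delta\mapsto-\delta-2$. So the case $s=0$ is the dual of the case $s=2$. Interpolation gives all $s\ge0$. ∎

**Proof of Theorem A(b).** Put $Y=H_b^{s-2,\delta+2}(\Omega)$. Test functions supported in $\Omega$ are dense in $Y$: truncate, then mollify with a bump function supported in $\Omega$. By Lemma 4, formula (3) thus defines a bounded map $S:Y\to X$ with $PS=\mathrm{id}$.

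Since $s>d/2$ and $\delta>-d/2$, the product rule has three consequences:

- $H_b^{s,\delta}$ is a Banach algebra;
- it acts by multiplication on $H_b^{s-1,\delta+1}$ and on $H_b^{s-2,\delta+2}$;
- multiplication maps $H_b^{s-1,\delta+1}\times H_b^{s-1,\delta+1}$ boundedly to $H_b^{s-2,\delta+2}$.

Expanding the analytic coefficients in power series, we see that $(g-e,k)\mapsto u$ is a diffeomorphism between neighbourhoods of $0$ in $X$. The same is true of raising indices with $g$, so their position in the statement is immaterial. We also see that $N:X\to Y$ is smooth near $0$, with $N(0)=0$ and $N'(0)=0$. The identities in Lemma 1 persist at this regularity by density, and multiplication by $\det g$ is invertible. So (1) is still equivalent to $Pu=N(u)$.

By the inverse function theorem,
$$\Phi(u)=u-SN(u)$$
is a diffeomorphism between neighbourhoods of $0$ in $X$. Since $P\Phi(u)=Pu-N(u)$, it carries the solution set onto a neighbourhood of $0$ in $\ker P$, a closed subspace of the Hilbert space $X$. Thus $\Phi$ is a submanifold chart.

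Finally, $\langle x\rangle^{\delta+2-d}\in L^2$ because $\delta<\frac d2-2$. Hence the solutions of §4 lie in $X$ and have norm $O(\varepsilon)$. ∎

This completes the proof of Theorem A.

## 6. Degenerate sectors

Let $\mu=1/\alpha$, and use the coordinates $y=(x',x_d^\alpha)$ on $\{x_d>0\}$. They turn $\Sigma\cap\{x_d\ge1\}$ into $\Omega_1$, where $\Omega$ is now the cone $\{|y'|\le y_d\}$. On this set $\langle y\rangle\approx\langle x\rangle^\alpha$. In this section, convolutions, the fields $Z$ and the spaces $\mathcal S_a$ refer to $y$. The operators $P$ and $D$ and formula (3) still refer to $x$.

Let $J=dx_d/dy_d=\mu y_d^{\mu-1}$. Put $\rho_i=1$ for $i<d$ and $\rho_d=J$. Then $\partial_{x_i}=\rho_i^{-1}\partial_{y_i}$, with no summation over indices of $\rho$. Define
$$T^if=\frac{\rho_i}J\,K^i*(Jf).$$
Since $J$ depends only on $y_d$,
$$\partial_{x_i}T^if=J^{-1}\partial_{y_i}\big(K^i*(Jf)\big)=f.$$
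So $E^{ij}=\frac12(T^iT^j+T^jT^i)$ is a symmetric right inverse of the double divergence in $x$, and (3) again gives $PS=\mathrm{id}$. Explicitly,
$$T^iT^jf=\frac{\rho_i}J\,K^i*\big(\rho_j\cdot(K^j*(Jf))\big). \tag{8}$$

Call a smooth function $\rho$ on $\{y_d>0\}$ a *symbol of order $\nu$* if $|Z^n\rho|\lesssim_n\langle y\rangle^\nu$ on $\Omega_1$ for all $n$. An example is $y_d^\nu$. By the Leibniz rule, multiplication by such a symbol is a good map $\mathcal S_b\to\mathcal S_{b-\nu}$.

**Lemma 5.** *Let $K_1,K_2\in\mathcal K_1$ be supported in $\Omega$, let $\rho$ be a symbol of order $\nu\ge0$, and let $b>d$. Put $Mf=K_1*(\rho\cdot(K_2*f))$. Then*
$$M:\mathcal S_b\to\mathcal S_{d-2-\nu}\qquad\text{and}\qquad\partial_{y_j}M:\mathcal S_b\to\mathcal S_{d-1-\nu}$$
*are good.*

*Proof.* By Lemma 2(ii), the commutator of $Z$ with $M$ is a sum of operators of the same form as $M$. The same holds for $\partial_{y_j}M$, because $[Z,\partial_{y_j}]$ is a constant vector field. As in Lemma 2(iii), it therefore suffices to prove
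$$|Mf|\lesssim\langle y\rangle^\nu I_2f,\qquad|\nabla_yMf|\lesssim\langle y\rangle^\nu I_1f. \tag{9}$$

We have $Mf(y)=\int_{\Omega_1}\kappa_z(y)f(z)\,dz$, where $\kappa_z=K_1*G$ and $G=\rho\,K_2(\cdot-z)$. Fix $z$ and let $W=(y-z)^i\partial_{y_j}$. Lemma 2(ii) gives
$$W\kappa_z=K_1*WG+K_1'*G,$$
with $K_1'$ independent of $z$. For $\eta\in\operatorname{supp}G$ we have $|\eta-z|\lesssim\eta_d$, so
$$|G(\eta)|+|WG(\eta)|\lesssim\langle\eta\rangle^\nu|\eta-z|^{1-d}.$$
Only points with $\eta_d\le y_d$ contribute to the convolutions at $y$, and there $\langle\eta\rangle^\nu\lesssim\langle y\rangle^\nu$. Letting $i$ and $j$ vary, we obtain
$$|\kappa_z(y)|+|y-z||\nabla\kappa_z(y)|\lesssim\langle y\rangle^\nu\int|y-\eta|^{1-d}|\eta-z|^{1-d}d\eta=C\langle y\rangle^\nu|y-z|^{2-d}.$$
The last integral converges because $d\ge3$, and its form follows by scaling.

Here $\nabla\kappa_z$ is the weak gradient away from $z$. Since $\kappa_z=O(|y-z|^{2-d})$ near $z$, it is also the weak gradient on all of $\mathbb R^d$. This proves (9). ∎

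**Proof of Theorem B.** Put $\nu=\mu-1$ and $a=d-\mu$. Multiplication by $J$ is a good map $\mathcal S_{2a}\to\mathcal S_{2a-\nu}$, and
$$2a-\nu>d\iff3\mu<d+1\iff\alpha>\tfrac3{d+1}.$$
This condition also gives $a>1$.

In (8), the factor $\rho_j$ is a symbol of order $\nu$. The factors $\rho_i/J$ and $\rho_i^{-1}$ have order $0$, and $\nabla_y(\rho_i/J)$ has order $-1$. Lemma 5 therefore shows that
$$E^{ij}:\mathcal S_{2a}\to\mathcal S_{a-1}\subset\mathcal S_0,\qquad\partial_{x_l}E^{ij}:\mathcal S_{2a}\to\mathcal S_a$$
are good.

Take the seed $v$ of §4, formed with $x$-derivatives and supported in the interior of $\Sigma\cap\{x_d\ge1\}$. Apply Lemma 3 with $Uf=Ef^0$, $V=DS$ and $q=Dv$. As before, $u=\varepsilon v+Sf$ gives a smooth solution of (1), with $g-e\in\mathcal S_{a-1}$ and $k\in\mathcal S_a$.

Elements of $\mathcal S_c$ are $O(\langle x\rangle^{-\alpha c})$. The derivatives $\partial_{x'}$ map $\mathcal S_c$ to $\mathcal S_{c+1}$, and $\partial_{x_d}$ maps it to $\mathcal S_{c+\mu}$. Since $\alpha a=\alpha d-1$, these are the stated decay rates.

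The cross-section of $\Sigma$ at height $t$ has area $Ct^{\alpha(d-1)}$. So both squared Sobolev norms in the theorem are bounded by
$$C\int_1^\infty t^{2\delta+2-\alpha(d-1)}dt,$$
which is finite for $\delta<\frac{\alpha(d-1)-3}2$.

Finally, (6) holds with the same proof. The flux of $|h||\partial h|$ through $|x|=r$ is $O(r^{2-\alpha d})$, which tends to zero because $\alpha d>\frac{3d}{d+1}>2$. The error in $f^0$ is $O(\varepsilon^3\langle y\rangle^{-2a})$, and $\int_{\Omega_1}\langle y\rangle^{-2a}J\,dy<\infty$. Hence $\mathcal E>0$. ∎

## References

[ACR] S. Aretakis, S. Czimek, I. Rodnianski, *The characteristic gluing problem for the Einstein equations and applications*, arXiv:2107.02441.

[BD] D. Brill, S. Deser, *Variational methods and positive energy in general relativity*, Ann. Physics 50 (1968), 548–570.

[C] A. Carlotto, *The general relativistic constraint equations*, Living Rev. Relativ. 24 (2021), article 2.

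[CS] A. Carlotto, R. Schoen, *Localizing solutions of the Einstein constraint equations*, Invent. Math. 205 (2016), 559–615.

[IMOT] P. Isett, Y. Mao, S.-J. Oh, Z. Tao, *Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory*, arXiv:2509.04617.

[LFL] B. Le Floch, P. G. LeFloch, *Optimal localization for the Einstein constraints*, arXiv:2312.17706.

[LL] L. D. Landau, E. M. Lifshitz, *The Classical Theory of Fields*, 4th ed., Pergamon, 1975.

[Ma] D. Maxwell, *Rough solutions of the Einstein constraint equations*, J. Reine Angew. Math. 590 (2006), 1–29. Numbering as in arXiv:gr-qc/0405088.

[MOT] Y. Mao, S.-J. Oh, Z. Tao, *Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties*, arXiv:2308.13031.

[MT] Y. Mao, Z. Tao, *Localized initial data for Einstein equations*, arXiv:2210.09437.

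[OT] S.-J. Oh, D. Tataru, *The hyperbolic Yang–Mills equation for connections in an arbitrary topological class*, Comm. Math. Phys. 365 (2019), 685–739.

[St] E. M. Stein, *Note on singular integrals*, Proc. Amer. Math. Soc. 8 (1957), 250–254.

[SW] D. Shen, J. Wan, *Vacuum initial data with minimal decay and borderline decay*, arXiv:2602.01557.
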